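\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newcommand{\rcr}{\overline{cr}}

\title{Bounding the Rectilinear Crossing Number of $K_n$:\\
Six Clusters and One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brodsky, Durocher, and Gethner \cite{bdg} proved that $K_n$ can be drawn with
straight edges so that at most $6467/16848\approx 0.3838$ of its vertex
quadruples produce a crossing. A {\it rectilinear drawing of $K_n$} joins $n$
points of the plane by all possible line segments, with no three points on a
line and no three segments through a common crossing. The {\it rectilinear
crossing number} $\rcr(K_n)$ is the least number of crossings in such a drawing.

We give a short, self-contained proof of their bound, with the smaller constant
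$82/215\approx 0.3814$. Six flattened copies of an optimal drawing are placed at
the corners of two concentric triangles, and a single count yields a linear
inequality for the limit of $\rcr(K_n)/\binom n4$. The construction is not
iterated, no recurrence is solved, and no parameter is optimized.
\end{abstract}

{\bf keywords} rectilinear crossing number, complete graph, halving line

\section{Introduction and History}

The problem of finding $\rcr(K_n)$ was posed by Erd\H{o}s and Guy \cite{eg} and
is still open; see \cite{choi} for its current state. Scheinerman and Wilf
\cite{sw} related the constant
\[
q=\lim_{n\rightarrow\infty}\frac{\rcr(K_n)}{\binom n4}
\]
to Sylvester's four point problem. The early upper bounds on $q$ come from
drawings with three arms. Jensen \cite{jensen} obtained $7/18$, and Singer
\cite{singer} obtained $5/13$ by making each arm a flattened copy of a smaller
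drawing. Brodsky, Durocher, and Gethner \cite[Theorem~1]{bdg} reached
$6467/16848$ by sliding Singer's arms. Their proof solves separate recurrences
for the two sides of an arm and then optimizes the length of the slide.

Later work replaces each point of a base drawing by a flat cluster lying along
a halving line. Aichholzer, Aurenhammer, and Krasser \cite{aak} used lines that
miss the other clusters. \'Abrego and Fern\'andez-Merchant \cite{af} repeatedly
doubled every point, and \'Abrego, Cetina, Fern\'andez-Merchant, Lea\~nos, and
Salazar \cite{acfls} gave a general scheme in which the line of one cluster may
split another cluster. The present record \cite{ongoing} applies doubling to a
base of $2643$ points found by computer (see Table~\ref{tab}).

The shortest route to the bound of \cite{bdg} that we can extract from this
literature is doubling from a small base. Suppose that a drawing has an even
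number $m$ of vertices and $c$ crossings, and that each vertex can be assigned
its own halving line through it. Then \cite{af} gives
$q\le(24c+3m^3-7m^2+30m/7)/m^4$, which is $8/21$ for the six points used below.
A full proof along that route has three parts: an exact count of the crossings
after one doubling, a proof that the doubled drawing again has an assignment of
halving lines, and the solution of the resulting recurrence.

In this paper we keep one replacement step and drop the rest. Since the
clusters are copies of an optimal drawing, $q$ appears on both sides of the
count, and nothing has to be passed on to a next step. Since we count
quadruples that do {\it not} produce a crossing, it is enough to exhibit them,
and no classification of quadruples is needed. The geometric ideas are not
ours: flattened copies go back to Singer, and our drawing is an instance of the
scheme of \cite{acfls}. What we offer is the short argument, which uses no
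result from the papers above.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|r|c|l|}
\hline
 & bound on $q$ & comment\\
\hline
Jensen \cite{jensen} & 0.3889 & explicit coordinates\\
Singer \cite{singer} & 0.3846 & three recursive arms\\
Brodsky-Durocher-Gethner \cite{bdg} & 0.3838 & three arms, with sliding\\
Theorem~\ref{thm:main} & 0.3814 & six clusters, one step\\
formula of \cite{af} with $m=6$ & 0.3810 & repeated doubling\\
Aichholzer et al.\ \cite{ongoing} & 0.38045 & repeated doubling, $m=2643$\\
\hline
\'Abrego et al.\ \cite{lower} & 0.37997 & lower bound\\
\hline
\end{tabular}
\end{center}
\caption{approximate values of some bounds on $q$}\label{tab}
\end{table}

\section{Construction of $K_{12k}$}

\subsection{Definitions}\label{sec:def}

Four vertices form a {\bf non-convex quadruple} if one of them, the {\bf inner
vertex}, lies inside the triangle spanned by the other three. A quadruple has
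at most one inner vertex. A non-convex quadruple produces no crossing, and every
other quadruple produces exactly one. Thus
\[
N(n)=\binom n4-\rcr(K_n)
\]
is the largest number of non-convex quadruples in a drawing of $K_n$.

Let $X$ be a set of vertices in a drawing, with $2h>0$ vertices outside $X$. We
call $X$ {\bf balanced} if
\begin{enumerate}
\item[(B1)] every line through two vertices of $X$ has $h$ of the outside
vertices strictly on each side, and
\item[(B2)] no edge joining two outside vertices meets the convex hull of $X$.
\end{enumerate}

\subsection{Counting Toolbox}\label{sec:tool}

A balanced set $X$ supplies two kinds of non-convex quadruples. In both kinds
the inner vertex belongs to $X$.

\subsubsection{Each Pair in $X$ Gives $h^2$ Quadruples}

Fix $x,y\in X$. By (B1), there are $h^2$ pairs of outside vertices $u,v$ on
opposite sides of the line $xy$. The edge $uv$ meets this line at a point $w$,
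which by (B2) is not on the segment $xy$. Say $y$ lies between $x$ and $w$. Then
$y$ is inside the triangle $xuv$.

\subsubsection{Each Triple in $X$ Gives $h$ Quadruples}

Fix $x,y,z\in X$, and write each outside vertex as
$u=\alpha x+\beta y+\gamma z$ with $\alpha+\beta+\gamma=1$. The coefficient
$\alpha$ is negative exactly when the line $yz$ separates $u$ from $x$. By (B1)
this happens for $h$ vertices $u$, and likewise for $\beta$ and $\gamma$, so
there are $3h$ negative coefficients in all. By (B2), none of the $2h$ outside
vertices lies in the triangle $xyz$, so each has one or two negative
coefficients. Hence exactly $h$ of them have two. If, say, $\alpha,\beta<0$,
then $z=(u-\alpha x-\beta y)/\gamma$ is inside the triangle $uxy$.

\subsection{Six Base Points}\label{sec:base}

Identify the plane with $\mathbb C$ and let $\omega=e^{2\pi i/3}$. The {\bf base
points} are $a_j=2\omega^j$ and $b_j=\omega^j$, with $j$ taken modulo $3$. They
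lie in pairs on three rays from the origin. One point from each ray gives a
triangle with the origin in its interior, and the line containing one ray
misses the base points on the others. So no three base points are collinear.

Since $b_j$ lies between $a_j$ and the origin, it is inside every triangle
formed by $a_j$ and one base point from each of the other two rays. This gives
$3\cdot2\cdot2=12$ non-convex quadruples of base points.

Give each base point $p$ a {\bf target} $p^*$ by setting $a_j^*=b_j$ and
$b_j^*=b_{j+1}$, and let $\ell_p$ be the line through $p$ and $p^*$ (see
Figure~\ref{fig}). These six lines are distinct, and each has two base points
on either side. By symmetry it suffices to check two of them: the real axis
$\ell_{a_0}$ separates $a_1,b_1$ from $a_2,b_2$, and the line $\ell_{b_1}$, given
by $\mathrm{Re}\,z=-1/2$, separates $a_1,a_2$ from $a_0,b_0$.

\begin{figure}[ht]
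\begin{center}
\begin{tikzpicture}[scale=1.2,>=stealth]
\foreach \t/\j in {0/0,120/1,240/2}{
\begin{scope}[rotate=\t]
\draw[->,dashed] (2,0)--(1.07,0);
\draw[->,dashed] (1,0)--(-0.44,0.831);
\draw[line width=2pt] (1.8,0)--(2.2,0);
\draw[line width=2pt] (1.173,-0.1)--(0.827,0.1);
\node at (2,0.28) {$a_{\j}$};
\node at (1.1,0.32) {$b_{\j}$};
\end{scope}}
\end{tikzpicture}
\end{center}
\caption{six flat clusters, each aimed at the middle of its target}\label{fig}
\end{figure}

\subsection{Six Clusters}\label{sec:clusters}

Let $k\ge1$, and let $S$ be the vertex set of a drawing of $K_{2k}$ with $N(2k)$
non-convex quadruples. Rotate and translate $S$ so that its $x$-coordinates are
distinct, with $k$ positive and $k$ negative. Replace each base point $p$ by the
{\bf cluster}
\[
X_p=\{\,p+(p^*-p)(\delta x+i\epsilon y)\ :\ (x,y)\in S\,\}.
\]
We choose $\delta$ and then $\epsilon$ so that
\begin{enumerate}
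\item[(a)] each of the $12$ non-convex base quadruples stays non-convex when its
points are replaced by arbitrary vertices of their clusters,
\item[(b)] each cluster is balanced, with $h=5k$, and
\item[(c)] each cluster contains $N(2k)$ non-convex quadruples.
\end{enumerate}

First let $\epsilon=0$. Then $X_p$ consists of $2k$ distinct points of $\ell_p$,
with $k$ on each side of $p$, and it shrinks to $p$ as $\delta\rightarrow0$. No
three base points are collinear, so for small $\delta>0$ both (a) and (B2) hold,
and every $\ell_p$ has two whole clusters strictly on each side. The one
remaining cluster outside $X_p$ is $X_{p^*}$. It lies on a line that crosses
$\ell_p$ at $p^*$, so it has $k$ vertices on each side of $\ell_p$. Thus (B1)
holds with $h=4k+k$.

Conditions (a) and (b) survive all sufficiently small movements of the vertices.
They therefore hold for some small $\epsilon>0$. Each cluster is then an image of
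$S$ under an invertible affine map, which gives (c). A last small perturbation
preserves (a), (b), and (c) and removes any collinear vertices or concurrent
edges. The result is a drawing of $K_{12k}$.

\section{Asymptotics}

\subsection{The Upper Bound}

\begin{theorem}\label{thm:main}
\[
\lim_{n\rightarrow\infty}\frac{\rcr(K_n)}{\binom n4}\le\frac{82}{215}
<\frac{6467}{16848}\ .
\]
\end{theorem}

\noindent{\bf Proof.}
The limit $q$ exists by a standard argument \cite{sw}. Each crossing in a
drawing of $K_n$ survives $n-4$ of the $n$ possible vertex deletions, so
$(n-4)\,\rcr(K_n)\ge n\,\rcr(K_{n-1})$. Hence $\rcr(K_n)/\binom n4$ is
nondecreasing, and it is at most $1$.

In the drawing of Section~\ref{sec:clusters}, property (c) gives $6N(2k)$
non-convex quadruples and property (a) gives $12(2k)^4$. By (b) and
Section~\ref{sec:tool}, each cluster gives $(5k)^2$ more for each of its pairs
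and $5k$ more for each of its triples. No quadruple is counted twice: the
cluster containing the inner vertex holds four, one, two, and three of its
vertices in these four cases, respectively. Therefore
\begin{equation}\label{eq:count}
N(12k)\ \ge\ 6N(2k)+12(2k)^4+6\binom{2k}{2}(5k)^2+6\binom{2k}{3}5k\ .
\end{equation}
Divide by $k^4$ and let $k\rightarrow\infty$. Since
$N(n)/n^4\rightarrow(1-q)/24$, we obtain
\[
864(1-q)\ \ge\ 4(1-q)+192+300+40\ .
\]
So $1-q\ge532/860=133/215$, and
$q\le82/215<0.382<6467/16848$.\ \rule{5pt}{5pt}

\medskip
Because $\rcr(K_n)/\binom n4$ is nondecreasing, it also follows that
$\rcr(K_n)\le\frac{82}{215}\binom n4$ for every $n\ge4$.

\subsection{Example: $K_{12}$}

For $k=1$, inequality (\ref{eq:count}) reads $N(12)\ge0+192+150+0=342$. The
drawing thus has at most $\binom{12}{4}-342=153$ crossings. This is best
possible, since $\rcr(K_{12})=153$ \cite{aak}.

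\section{Summary and Future Work}

The bound of \cite{bdg} follows from one drawing with six clusters and the
single inequality (\ref{eq:count}). Nothing needs to be known about the optimal
drawing inside the clusters, although its contribution cannot be discarded:
without the term $6N(2k)$ the count gives only $q\le83/216\approx0.3843$.

Theorem~\ref{thm:main} does not improve the best known bound on $q$, and it is
slightly weaker than what repeated doubling gives from the same six points. We
close with a question. Is there a base configuration, small enough to check by
hand, for which a single replacement step comes within $10^{-4}$ of the record
in \cite{ongoing}?

\begin{thebibliography}{ACFLS12}

\bibitem[AAK06]{aak}
O.~Aichholzer, F.~Aurenhammer, and H.~Krasser.
On the crossing number of complete graphs.
{\it Computing}, 76:165--176, 2006.

\bibitem[ACFLS10]{acfls}
B.~M. \'Abrego, M.~Cetina, S.~Fern\'andez-Merchant, J.~Lea\~nos, and G.~Salazar.
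3-symmetric and 3-decomposable geometric drawings of $K_n$.
{\it Discrete Appl. Math.}, 158:1240--1258, 2010. Extended version,
arXiv:0805.0016.

\bibitem[ACFLS12]{lower}
B.~M. \'Abrego, M.~Cetina, S.~Fern\'andez-Merchant, J.~Lea\~nos, and G.~Salazar.
On $(\le k)$-edges, crossings, and halving lines of geometric drawings of $K_n$.
{\it Discrete Comput. Geom.}, 48:192--215, 2012.

\bibitem[ADF$^+$20]{ongoing}
O.~Aichholzer, F.~Duque, R.~Fabila-Monroy, O.~E. Garc\'ia-Quintero, and
C.~Hidalgo-Toscano.
An ongoing project to improve the rectilinear and the pseudolinear crossing
constants. {\it J. Graph Algorithms Appl.}, 24(3):421--432, 2020.

\bibitem[AF07]{af}
B.~M. \'Abrego and S.~Fern\'andez-Merchant.
Geometric drawings of $K_n$ with few crossings.
{\it J. Combin. Theory Ser. A}, 114:373--379, 2007.

\bibitem[BDG00]{bdg}
A.~Brodsky, S.~Durocher, and E.~Gethner.
Toward the rectilinear crossing number of $K_n$: new drawings, upper bounds, and
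asymptotics. arXiv:cs/0009028, 2000.

\bibitem[CLKJ26]{choi}
I.~Choi, B.~Lidick\'y, J.~H. Kim, and W.~Joo.
New computational bounds for convex $k$-gons: AI-assisted search and flag
algebras. arXiv:2612.20719, 2026.

\bibitem[EG73]{eg}
P.~Erd\H{o}s and R.~K. Guy.
Crossing number problems.
{\it Amer. Math. Monthly}, 80:52--58, 1973.

\bibitem[Jen71]{jensen}
H.~F. Jensen.
An upper bound for the rectilinear crossing number of the complete graph.
{\it J. Combin. Theory Ser. B}, 10:212--216, 1971.

\bibitem[Sin71]{singer}
D.~A. Singer.
The rectilinear crossing number of certain graphs. Manuscript, 1971.

\bibitem[SW94]{sw}
E.~R. Scheinerman and H.~S. Wilf.
The rectilinear crossing number of a complete graph and Sylvester's ``four point
problem'' of geometric probability.
{\it Amer. Math. Monthly}, 101:939--943, 1994.

\end{thebibliography}

\end{document}
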